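\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hs}{\mathcal H^1}
\newcommand{\cB}{\mathcal B}

\title[Brakke flows near triple junctions]{A short proof of regularity for Brakke flows of networks near triple junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength\parskip{5pt}

\begin{abstract}
We give a short proof of the theorem of Tonegawa and Wickramasekera that a forced 1-dimensional Brakke flow in the plane is a $C^{1,\zeta}$ triple junction wherever it is weakly close to a static one. The hypotheses, the exponent and the estimate are those of the original theorem. We use neither Huisken's monotonicity formula, nor Brakke's regularity theorem, nor non-concentration estimates of Simon's type. Outside a very small set of times, each slice of the flow consists of three $H^2$ graphs which satisfy the linearized junction conditions exactly. This yields compactness of the blow-up sequence up to the junction. The same argument, with two rays in place of three, gives the regularity of the arcs.
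\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to give a short proof of the local regularity theorem for Brakke flows of planar networks near a triple junction. Brakke \cite{Brakke} defined motion by curvature for varifolds through an inequality for the rate of change of mass. His definition allows junctions, changes of topology and sudden loss of mass, so even the topology of a solution has to be deduced from the inequality.

Near a multiplicity 1 plane, regularity was proved by Brakke. Kasai and Tonegawa \cite{KT} gave a new proof which admits a forcing term, and De Philippis, Gasparetto and Schulze \cite{DGS} later gave a short proof by viscosity methods. For flows already known to be smooth with triple junctions, estimates near a static junction are due to Ilmanen, Neves and Schulze \cite{INS} and to Schulze and White \cite{SW}. For general 1-dimensional Brakke flows, Tonegawa and Wickramasekera \cite{TW} proved the following result, stated precisely as Theorem~\ref{main} below.

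\noindent
{\bf Theorem 1}. \emph{A planar 1-dimensional Brakke flow, possibly with a small forcing term, which is close in space-time $L^2$ to a static triple junction and satisfies mild mass bounds at the first and last times, consists at every interior time of three $C^{1,\zeta}$ arcs meeting at 120 degrees. The norms of the arcs are bounded linearly by the $L^2$ distance and the size of the forcing term.}

The proof in \cite{TW} is a parabolic version of Simon's method \cite{Simon2}. The theorem of \cite{KT} controls the flow away from the junction. A refinement of Huisken's formula \cite{Huisken} then gives a weighted non-concentration estimate, which is used to bound the position and the oscillation in time of the junction point. The boundary conditions of the blow-up are recovered from these bounds and an $L^2$ curvature estimate. Stuvard and Tonegawa \cite{ST} recently extended this scheme to higher dimensions under a structural assumption. We know of no other proof of Theorem~1.

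The proof given here needs none of these steps except the curvature estimate, which we prove directly. From geometric measure theory it uses only four classical facts about a single varifold, listed in Sec.\,\ref{varifolds}. It is specific to curves and does not simplify \cite{ST}. The partial regularity theorem of \cite{TW} is deduced there from Theorem~1 and White's stratification \cite{White}, and we do not repeat that deduction.

\noindent
{\bf An outline of the proof of Theorem 1:} Let $\e$ bound the $L^2$ distance and the forcing term. Call a time \emph{good} if the curvature $h$ of the slice is small in $L^2$. A good slice is a union of three graphs. Measured from the junction point, their heights $f_j$ satisfy
\[
f_1(0)+f_2(0)+f_3(0)=0,\qquad f_1'(0)=f_2'(0)=f_3'(0).
\]
Brakke's inequality gives $\iint|h|^2\le C\e^2$, and we draw two conclusions from this. First, the remaining times have such small measure that they contribute only $o(\e^2)$ to the squared distance. Second, the functions $f_j/\e$ are bounded in $L^2_tH^2_s$ \emph{up to the junction}. The two linear conditions therefore survive in the weak limit. Moreover, since $H^2\subset C^0$ is compact, strong convergence up to the junction follows from the equation tested in the interior of the rays. The limit solves the heat equation and is smooth by reflection, so the distance decays. Finally, a line is a junction of two rays, and the same argument applies to it without change. This replaces the appeal to \cite{KT}.

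Several ingredients are adapted from earlier work. The description of good slices and the estimate of their length are versions of \cite[Prop.\,4.2]{TW}. The identification of the multiplicity follows \cite[Prop.\,3.1]{TW}, and the reflection and the iteration follow \cite[Sec.\,7, 8]{TW}. The differential inequality behind the curvature estimate goes back to Brakke's ``popping soap film'' lemma, as used in \cite[Sec.\,5]{KT} and \cite[Sec.\,4]{TW}. Lemma~\ref{clear} is Brakke's clearing-out lemma, known with forcing from \cite[Cor.\,6.3]{KT}. The compactness argument is of Aubin--Lions type \cite{Lions}. All of these are proved below. What is new is the use of the good slices alone to carry out the entire blow-up, both at the junction and along the arcs.

\noindent
{\bf Organization of the paper:} Sec.\,2 contains the notation and the statement. Sec.\,3 shows that small $L^2$ distance implies weak closeness at every time. Sec.\,4 describes the good slices, and Sec.\,5 proves the curvature estimate. The blow-up is carried out in Sec.\,6, and the theorem is proved in Sec.\,7.

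\section{Notation, background and the main theorem}
\subsection{Basic notation}
We write $B_r(x)$ for an open disc in $\R^2$, $B_r=B_r(0)$, and ${\bf R}_\omega$ for the rotation by the angle $\omega$. For $N\in\{2,3\}$ and $1\le j\le N$ put
\[
e_j={\bf R}_{2\pi(j-1)/N}(1,0),\qquad n_j={\bf R}_{\pi/2}\,e_j,\qquad J_N=\bigcup_{j=1}^N\{se_j:s\ge0\}.
\]
Thus $J_2$ is a line, $J=J_3$ is the triple junction, and $\sum e_j=\sum n_j=0$. Let $W_3=\R^2$ and $W_2=\{0\}\times\R$. The map $b\mapsto(b\cdot n_j)_j$ is a bijection from $W_N$ onto $\{(b_j):\sum b_j=0\}$, and
\begin{equation}\label{vertex}
|b|\le2\max_j|b\cdot n_j|\qquad(b\in W_N).
\end{equation}

\subsection{Varifolds}\label{varifolds}
Let ${\bf IV}_1(U)$ be the set of integral 1-varifolds in an open set $U\subset\R^2$. We denote the weight measure of $V$ by $\|V\|$, its density by $\Theta(\|V\|,x)=\lim_{r\to0}\|V\|(B_r(x))/2r$, and the multiplicity 1 varifold of a curve $\gamma$ by $|\gamma|$. If $\tau$ is a unit tangent, $\perp$ denotes projection orthogonal to $\tau$. The curvature $h$, when it exists, is defined by
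\begin{equation}\label{fv}
\int\tau\cdot\partial_\tau g\,d\|V\|=-\int h\cdot g\,d\|V\|\qquad(g\in C^1_c(U;\R^2)).
\end{equation}
We use the following facts about $V\in{\bf IV}_1(U)$ with $h\in L^2_{loc}(\|V\|)$.
\begin{itemize}
\item[(V1)] \emph{Monotonicity} \cite[\S17]{Simon}. If $B_r(x)\subset\subset U$ and $0<\rho<r$, then
\[
\frac{\|V\|(B_\rho(x))}{\rho}\le\frac{\|V\|(B_r(x))}{r}+\int_{B_r(x)}|h|\,d\|V\|.
\]
The density exists everywhere and is at least 1 on $\spt\|V\|$. If $U=\R^2$, $h=0$ and $r^{-1}\|V\|(B_r)$ is constant, then $V$ is a cone.
\item[(V2)] \emph{Compactness} \cite[6.4]{Allard}. A sequence of such varifolds with local bounds on the mass and on $\int|h|$ has a subsequence converging to an integral varifold. A bound on $\int|h|^2$ passes to the limit. If $\int|h|\to0$, the limit is stationary and, by (V1), the density is upper semicontinuous along the sequence. In particular, $V$ has a stationary integral tangent cone at each point.
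\item[(V3)] \emph{Regularity} \cite[\S8]{Allard}. Near a point of density 1, $V=|\gamma|$ for an embedded $C^{1,1/2}$ curve $\gamma$. By \eqref{fv}, the weak derivative of $\tau$ with respect to arc length is $h$.
\item[(V4)] \emph{Perpendicularity} \cite[Ch.\,5]{Brakke}. We have $h=h^\perp$ almost everywhere.
\end{itemize}
Suppose that such a $V$ is supported on finitely many rays from the origin, with directions $v_i$. By \eqref{fv}, its multiplicity is absolutely continuous on each ray, hence a constant integer $k_i$. Applying \eqref{fv} near the origin then gives
\begin{equation}\label{balance}
\textstyle\sum_ik_iv_i=0.
\end{equation}
In particular, a nonzero stationary integral cone of density less than 2 is a rotated copy of $|J_2|$ or $|J_3|$.

\subsection{Test functions and norms}
Fix a smooth radial function $\hat\phi$ with $0\le\hat\phi\le1$, $|\nabla\hat\phi|\le8$, $\hat\phi=1$ on $B_{1/4}$ and $\hat\phi=0$ outside $B_{1/2}$. Put
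\[
\phi_j(x)=\hat\phi(x-e_j),\qquad c_1=\int_\R\hat\phi(s,0)\,ds=\int_{J_N}\phi_j\,d\Hs.
\]
For $z=(s,t)$ and $z'=(s',t')$ let $\varrho(z,z')=\max\{|s-s'|,|t-t'|^{1/2}\}$. At scale $R$ we use the invariant norms
\begin{align*}
\|f\|_{C^{1,\zeta}(D)}&=\sup_D\Big(\frac{|f|}R+|\partial_sf|\Big)
+R^\zeta\sup_{z\ne z'}\frac{|\partial_sf(z)-\partial_sf(z')|}{\varrho(z,z')^\zeta}\\
&\qquad+R^\zeta\sup_{s,\,t\ne t'}\frac{|f(s,t)-f(s,t')|}{|t-t'|^{(1+\zeta)/2}},\\
\|\hat a\|_{C^{(1+\zeta)/2}}&=\sup\frac{|\hat a|}R+R^\zeta\sup_{t\ne t'}\frac{|\hat a(t)-\hat a(t')|}{|t-t'|^{(1+\zeta)/2}}.
\end{align*}

\subsection{Hypotheses and the main theorem}
Fix $p\in[2,\infty)$ and $q\in(2,\infty)$ with
\[
\zeta=1-\frac1p-\frac2q>0,
\]
and fix $E_1\ge1$ and $\nu\in(0,1)$. A \emph{flow} in $U\times I$ is a family of 1-varifolds $V_t$ in $U$ and $\|V_t\|$-measurable vector fields $u(\cdot,t)$, $t\in I$, with the following properties.
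\begin{itemize}
\item[(A1)] $V_t\in{\bf IV}_1(U)$ for a.e.\ $t$.
\item[(A2)] $\|V_t\|(B_r(x))\le2rE_1$ whenever $t\in I$ and $B_r(x)\subset U$.
\item[(A3)] $\|u\|_{L^{p,q}(U\times I)}=\big(\int_I(\int_U|u|^p\,d\|V_t\|)^{q/p}dt\big)^{1/q}$ is finite.
\item[(A4)] If $0\le\psi\in C^1(U\times I)$, each $\psi(\cdot,t)$ has compact support, and $t_1<t_2$, then
\[
\|V_t\|(\psi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\big(\cB_t(\psi(\cdot,t))+\|V_t\|(\partial_t\psi(\cdot,t))\big)\,dt.
\]
\end{itemize}
Here
\[
\cB_t(\psi)=\int(-\psi h+\nabla\psi)\cdot(h+u^\perp)\,d\|V_t\|
\]
if $V_t$ is integral with $h\in L^2_{loc}(\|V_t\|)$, in which case we call $t$ \emph{admissible}. Otherwise $\cB_t(\psi)=-\infty$. By (A4), almost every time is admissible.

\begin{thm}[{\cite[Th.\,2.2]{TW}}]\label{main}
There are $\e_0\in(0,1)$ and $C_0<\infty$, depending only on $p,q,E_1,\nu$, with the following property. Suppose that a flow in $B_{4R}\times[-2R^2,2R^2]$ satisfies
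\begin{gather}
\mu:=\Big(R^{-5}\int_{-2R^2}^{2R^2}\int_{B_{4R}}\dist(x,J)^2\,d\|V_t\|dt\Big)^{1/2}<\e_0,\label{H1}\\
\|u\|:=R^\zeta\|u\|_{L^{p,q}(B_{4R}\times[-2R^2,2R^2])}<\e_0,\label{H2}
\end{gather}
and, for some $j_1$ and $j_2$,
\begin{equation}\label{H3}
R^{-1}\|V_{-2R^2}\|(\phi_{j_1}(\cdot/R))\le(2-\nu)c_1,\qquad
R^{-1}\|V_{2R^2}\|(\phi_{j_2}(\cdot/R))\ge\nu c_1.
\end{equation}
Then there are $\hat a:[-R^2,R^2]\to B_R$ and functions $f_j\in C^{1,\zeta}(D_j)$, $j=1,2,3$, where
\[
l_j(t)=\hat a(t)\cdot e_j,\qquad D_j=\{(s,t):|t|\le R^2,\ l_j(t)\le s\le R\},
\]
such that for every $t\in[-R^2,R^2]$ and every $j$,
\begin{multline}\label{C1}
\spt\|V_t\|\cap\{x:l_j(t)\le x\cdot e_j\le R,\ |x\cdot n_j|\le R\}\\
=\{se_j+f_j(s,t)n_j:l_j(t)\le s\le R\}.
\end{multline}
The three graphs start at $\hat a(t)$, and
\begin{gather}
\partial_sf_1(l_1(t),t)=\partial_sf_2(l_2(t),t)=\partial_sf_3(l_3(t),t),\label{C2}\\
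\|\hat a\|_{C^{(1+\zeta)/2}}+\sum_{j=1}^3\|f_j\|_{C^{1,\zeta}(D_j)}\le C_0\max\{\mu,\|u\|\}.\label{C3}
\end{gather}
\end{thm}

The following terminology lets us treat lines and triple junctions together.

\begin{define}
A \emph{model of type $N$} is a set $Y=a+{\bf R}_\omega J_N$, together with its \emph{center} $a$ and its angle $\omega$. For two models of the same type put $d_r(Y,Y')=\max\{r^{-1}|a-a'|,|\omega-\omega'|\}$. A flow is \emph{$\e$-close to $Y$ at $(t_0,r)$} if, after the change of variables
\[
\tilde x=r^{-1}{\bf R}_{-\omega}(x-a),\qquad\tilde t=r^{-2}(t-t_0),\qquad\tilde u=r{\bf R}_{-\omega}u,
\]
it is defined in $B_4\times[-2,2]$ and satisfies $\mu\le\e$, $\|u\|\le\e$ and \eqref{H3}, with $R=1$ and with $J_N$ in place of $J$.
\end{define}

This change of variables preserves (A1)--(A4) and multiplies the $L^{p,q}$ norm of $u$ by $r^\zeta$. Unless stated otherwise, constants $C$ depend only on $p,q,E_1,\nu$.

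\section{Weak closeness at every time}
Let $0\le\psi\in C^2_c(U)$. At an admissible time, (V4) and Young's inequality give
\begin{equation}\label{young}
\cB_t(\psi)\le\int\Big(-\frac12\psi|h|^2+2\psi|u|^2+2\frac{|\nabla^\perp\psi|^2}{\psi}\Big)d\|V_t\|.
\end{equation}
Since $|\nabla\psi|^2\le2\psi\sup|\nabla^2\psi|$, it follows that
\begin{equation}\label{basic}
\|V_t\|(\psi)\Big|_{t_1}^{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int\psi|h|^2\,d\|V_t\|dt\le C_\psi\int_{t_1}^{t_2}\!\!\int_{\spt\psi}(1+|u|^2)\,d\|V_t\|dt.
\end{equation}
On cylinders of bounded size, (A2) and H\"older's inequality give $\iint|u|^2\le C\|u\|_{L^{p,q}}^2$. We write $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$ and $Q_r=Q_r(0,0)$.

\begin{lemma}\label{clear}
There is $\eta_0>0$ such that, if a flow in $Q_2$ satisfies $\int_{-4}^4\|V_t\|(B_2)\,dt\le\eta_0$ and $\|u\|_{L^{p,q}(Q_2)}^2\le\eta_0$, then $\|V_t\|(B_1)=0$ for all $|t|<1$.
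\end{lemma}
\begin{proof}
Fix $(x,t_0)\in Q_1$, and for $r\le1$ put
\[
X(r)=r^{-3}\iint_{Q_r(x,t_0)}d\|V_t\|dt+\eta_0r^{2\zeta}.
\]
Rescale $Q_r(x,t_0)$ to $Q_1$, and apply \eqref{basic} from a time $t_1\in(-1,-\frac14)$ with $\|V_{t_1}\|(B_1)\le2X(r)$. We obtain
\begin{equation}\label{M}
\sup_{|t|\le1/4}\|V_t\|(B_{1/2})+\iint_{Q_{1/2}}|h|^2\,d\|V_t\|dt\le M:=CX(r).
\end{equation}
Suppose that $M\le\frac14$. If $|t|\le\frac14$ is admissible and $\spt\|V_t\|$ meets $B_{1/4}$, then (V1) gives
\[
2\le4M+M^{1/2}\Big(\int_{B_{1/2}}|h|^2\,d\|V_t\|\Big)^{1/2},
\]
so the last integral is at least $1/M$. By \eqref{M}, these times have measure at most $M^2$. Hence $\iint_{Q_{1/4}}d\|V_t\|dt\le M^3$, and
\[
X(r/4)\le\big(CX(r)^2+4^{-2\zeta}\big)X(r).
\]
Since $X(1)\le2\eta_0$, for small $\eta_0$ induction gives $X(4^{-k})\to0$. By \eqref{M}, the lower density of $\|V_{t_0}\|$ at $x$ is zero. If $t_0$ is admissible, (V1) now gives $\|V_{t_0}\|(B_1)=0$. By \eqref{basic}, the same holds at all the other times in $(-1,1)$.
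\end{proof}

\begin{prop}\label{weak}
Let the flows $V^m_t$ be $\e_m$-close to $J_N$ at $(0,1)$, where $\e_m\to0$. If $t_m\to t\in(-2,2)$, then
\begin{itemize}
\item[(a)] $\sup\{\dist(x,J_N):x\in\spt\|V^m_{t_m}\|\cap B_{7/2}\}\to0$;
\item[(b)] $\|V^m_{t_m}\|\to\|\,|J_N|\,\|$ as measures in $B_{7/2}$.
\end{itemize}
\end{prop}
\begin{proof}
If $x\in\overline B_{7/2}\setminus J_N$, the space-time mass of a small fixed cylinder about $(x,t)$ tends to zero. Thus (a) follows from Lemma~\ref{clear}.

By \eqref{basic}, for $0\le\psi\in C_c^2(B_4)$ the function $\|V^m_t\|(\psi)-C_\psi t$ differs uniformly by $o(1)$ from a nonincreasing function of $t$. By Helly's theorem and a diagonal argument, we may pass to a subsequence such that $\|V_t^m\|\to\lambda_t$ for every $t\in[-2,2]$, and
\begin{equation}\label{semi}
\lambda_{t_2}(\psi)\le\lambda_{t_1}(\psi)+C_\psi(t_2-t_1)\qquad(t_1<t_2).
\end{equation}
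Also by \eqref{basic}, $\int_{-2}^2\int_{B_{7/2}}|h|^2$ is bounded. Fatou's lemma and (V2) show that, for a.e.\ $t$, $\lambda_t$ is the weight in $B_{7/2}$ of an integral varifold with $h\in L^2$. It is supported on $J_N$ by (a), so by \eqref{balance} it equals $k(t)|J_N|$ for an integer $k(t)$.

By \eqref{semi}, the integer $k$ cannot increase across a short time interval, so it is nonincreasing. By \eqref{semi} and \eqref{H3}, $k\le1$ near $t=-2$ and $k\ge1$ near $t=2$. Hence $k=1$ a.e. Now apply \eqref{basic} on $[t',t_m]$ and on $[t_m,t'']$, where $t'<t<t''$ and $k(t')=k(t'')=1$. Letting $m\to\infty$ and then $t',t''\to t$ gives (b). The limit does not depend on the subsequence.
\end{proof}

\begin{cor}\label{transfer}
Given $\kappa\in(0,1)$, there are $\e_\kappa>0$ and $C_\kappa$ with the following property. Let a flow be $\e$-close at $(t_0,r)$ to a model $Y$ with center $a$, where $\e\le\e_\kappa$.
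\begin{itemize}
\item[(i)] Every point of $\spt\|V_{t_0}\|\cap B_{7r/2}(a)$ lies within $\kappa r$ of $Y$.
\item[(ii)] Let $Y'$ be a model of either type, with center $a'$. Suppose that
\[
\rho\ge\kappa r,\qquad|t'-t_0|+2\rho^2\le(2-\kappa)r^2,\qquad B_{4\rho}(a')\subset B_{7r/2}(a),
\]
and that $|\dist(\cdot,Y')-\dist(\cdot,Y)|\le\e r$ on $B_{4\rho}(a')$. Then the flow is $C_\kappa\e$-close to $Y'$ at $(t',\rho)$.
\end{itemize}
\end{cor}
\begin{proof}
We may assume that $(Y,t_0,r)=(J_N,0,1)$. Part (i) is Proposition~\ref{weak}(a). In (ii), the bounds for $\mu$ and $\|u\|$ are immediate from (A2) and the hypotheses. Suppose that \eqref{H3} failed along a sequence with $\e\to0$. We may assume that $Y'$, $t'$ and $\rho$ converge, and then the limit model agrees with $J_N$ in the limit disc. By Proposition~\ref{weak}(b), both masses in \eqref{H3} tend to $c_1$, a contradiction.
\end{proof}

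\section{A graph representation for slices of small curvature}
There is no time variable in this section.

\begin{prop}\label{slice}
Let $r\in\{2,3\}$, and let $V^m\in{\bf IV}_1(B_r)$ have curvature in $L^2(\|V^m\|)$. Suppose that
\[
\int|h|\,d\|V^m\|\to0,\qquad\|V^m\|\to\|\,|J_N|\,\|,\qquad\sup_{\spt\|V^m\|}\dist(\cdot,J_N)\to0.
\]
Then for large $m$ there are $a\in W_N$ and $f_j\in H^2(0,r-\frac14)$, with $|a|+\|f_j\|_{C^1}=o(1)$, such that the arcs
\[
\gamma_j=\{(s+a\cdot e_j)e_j+f_j(s)n_j:0\le s\le r-\tfrac14\}
\]
lie in $\spt\|V^m\|$, and $V^m=\sum_j|\gamma_j|$ in $B_{r-1/2}$. Moreover $f_j(0)=a\cdot n_j$, and
\begin{gather}
\textstyle\sum_jf_j(0)=0,\qquad f_1'(0)=\dots=f_N'(0),\label{bc}\\
|f_j''|\le2|h|,\qquad\sum_j\|f_j\|_{L^2}^2\le C\int\dist(x,J_N)^2\,d\|V^m\|.\label{L2}
\end{gather}
\end{prop}
\begin{proof}
Put $B=B_{r-1/8}$. By (V1), the length of $J_N$ in any disc of radius $\rho$ is at most $N\rho$. Comparison with the radius $\frac1{10}$ in (V1) therefore gives
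\begin{equation}\label{ratio}
\|V^m\|(B_\rho(x))\le(N+o(1))\rho\qquad(x\in B,\ \rho\le\tfrac1{10}).
\end{equation}
By the classification of cones, all densities on $B\cap\spt\|V^m\|$ equal 1 if $N=2$, and equal 1 or $\frac32$ if $N=3$. Points of density $\frac32$ tend to the origin, by the upper semicontinuity in (V2).

For large $m$ there is at most one such point. Otherwise, translate one of two such points to the origin and rescale their distance to 1. The integral $\int|h|$ is scale invariant. By \eqref{ratio} and (V2), a subsequence converges to a stationary integral varifold in $\R^2$ with mass at most $3\rho$ in every $B_\rho$. Its density is at least $\frac32$ both at $0$ and at a point of $\partial B_1$. By (V1) it is a cone of density $\frac32$, hence a triple junction. This is impossible, since a triple junction has only one point of density $\frac32$. We denote the point of density $\frac32$, if there is one, by $a$.

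By (V3), each component of the remaining support in $B$ is an embedded curve of finite length and multiplicity 1, whose tangent turns in total by $o(1)$. It is therefore not closed. It is $C^1$-close to the segment joining its ends, and the ends are distinct points of $\partial B\cup\{a\}$. Consider the components which meet $B_{r-1/2}$; there is at least one. Any subsequential limit of these is a segment in $J_N$ which meets $\overline B_{r-1/2}$ and has its ends in $\partial B\cup\{0\}$.

If $N=2$, this segment is the diameter, and convergence of the mass shows that there is exactly one such component. We let $a$ be its intersection with $W_2$, which divides it into two arcs. If $N=3$, no such segment has both ends on $\partial B$. Thus $a$ exists, and each of these components joins $a$ to $\partial B$. The tangent cone at $a$ shows that there are exactly three, meeting at 120 degrees, so one is close to each ray of $J$.

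In both cases we obtain the graphs $f_j$. Their tangents at $a$ are ${\bf R}_\omega e_j$ for a common angle $\omega$, and $\sum n_j=0$. This proves \eqref{bc}. Also $|f_j''|=|h|(1+f_j'^2)^{3/2}\le2|h|$.

It remains to bound $\|f_j\|_{L^2}$. Let $A=|a|$ and recall that $|f_j'|=o(1)$. For $s\ge4A$, the point of $\gamma_j$ with parameter $s$ makes an angle of at most $\pi/4$ with $e_j$, so its distance to $J_N$ is $|f_j(s)|$. On $[0,4A]$ we have $|f_j|\le2A$, which contributes at most $CA^3$ to $\|f_j\|^2_{L^2}$. By \eqref{vertex}, some $k$ has $|f_k(0)|\ge A/2$. Then $|f_k|\ge A/4$ on $[4A,8A]$, and so $A^3\le4\int\dist(x,J_N)^2\,d\|V^m\|$.
\end{proof}

\section{A priori estimates: the space-time $L^2$-curvature estimate}\label{apriori}
Fix a sequence of flows which are $\e_m$-close to $J_N$ at $(0,1)$, where $0<\e_m\to0$. We drop the index $m$. All statements hold for large $m$, all terms $o(1)$ are uniform for $|t|\le\frac32$, and the constants $C$ do not depend on the sequence. By Proposition~\ref{weak}(a), a test function or vector field supported in $B_{7/2}$ need only be specified in a fixed neighborhood of $J_N$; we cut it off elsewhere without comment.

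Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\frac14,\infty)$. For $r\in\{2,3\}$ define $\Phi_r(x)=\chi(x\cdot e_j-r)$ near the $j$-th ray. These definitions agree near the origin. Put
\begin{gather*}
E_r(t)=\|V_t\|(\Phi_r^2)-\int_{J_N}\Phi_r^2\,d\Hs,\qquad
\alpha_r(t)^2=\int\Phi_r^2|h|^2\,d\|V_t\|,\\
\mu(t)^2=\int_{B_4}\dist(x,J_N)^2\,d\|V_t\|.
\end{gather*}

\begin{lemma}\label{energy}
For $-\frac32\le t_1<t_2\le\frac32$,
\[
E_r(t_2)-E_r(t_1)\le\int_{t_1}^{t_2}\cB_t(\Phi_r^2)\,dt\le-\frac14\int_{t_1}^{t_2}\alpha_r^2\,dt+C\e^2.
\]
\end{lemma}
\begin{proof}
The first inequality is (A4). Near the $j$-th ray, $|\nabla^\perp\Phi_r|^2=\chi'^2(\tau\cdot n_j)^2$, where $\chi'$ is evaluated at $x\cdot e_j-r$. At an admissible time, use \eqref{fv} with the field equal to $\chi'^2(x\cdot n_j)n_j$ near this ray and to zero near the others. This gives
\[
\int\chi'^2(\tau\cdot n_j)^2\le\int\chi'^2|x\cdot n_j||h|+2\int|\chi'\chi''||x\cdot n_j||\tau\cdot n_j|.
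\]
Here $|x\cdot n_j|=\dist(x,J_N)$ and $\chi'^2\le C\chi$. By the Cauchy--Schwarz inequality,
\[
\int|\nabla^\perp\Phi_r|^2\,d\|V_t\|\le C\big(\alpha_r(t)\mu(t)+\mu(t)^2\big).
\]
Insert this in \eqref{young} with $\psi=\Phi_r^2$, use Young's inequality, and integrate in time.
\end{proof}

By Proposition~\ref{weak}(b), $E_3=o(1)$. Lemma~\ref{energy} and Proposition~\ref{weak}(a) therefore allow us to choose $\delta=\delta_m\to0$, with $\delta\ge\e$, such that
\begin{equation}\label{delta}
\int_{-3/2}^{3/2}\int_{B_3}|h|^2\,d\|V_t\|dt\le\delta^2,\qquad
\dist(\cdot,J_N)\le\delta\ \text{ on }\spt\|V_t\|\cap B_3
\end{equation}
for all $|t|\le\frac32$. Define the sets of \emph{good times}
\[
G_r=\Big\{t\in[-\tfrac32,\tfrac32]\text{ admissible}:\int_{B_r}|h|^2\,d\|V_t\|\le\delta\Big\}.
\]
The complement of $G_3$ in $[-\frac32,\frac32]$ has measure at most $\delta$. By Proposition~\ref{weak}, Proposition~\ref{slice} applies to every sequence of times $t_m\in G_r$. Its conclusions thus hold uniformly for $t\in G_r$.

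\begin{prop}\label{curv}
We have
\[
\int_{-1}^1\int_{B_2}|h|^2\,d\|V_t\|dt+\sup_{|t|\le1/2}|E_2(t)|\le C\e^2.
\]
\end{prop}
\begin{proof}
Write $E=E_2$ and $\alpha=\alpha_2$. Let $t\in G_3$ and put $\chi_j(s)=\chi(s+a\cdot e_j-2)$. Since $\sum a\cdot e_j=0$, we have $\sum\int_0^\infty\chi_j^2\,ds=\int_{J_N}\Phi_2^2\,d\Hs$. Therefore
\[
0\le E(t)=\sum_j\int\chi_j^2\Big(\sqrt{1+f_j'^2}-1\Big)ds\le\frac12\sum_j\int\chi_j^2f_j'^2\,ds.
\]
Integrate by parts. The boundary term $\sum f_j(0)f_j'(0)$ vanishes by \eqref{bc}, so
\[
\sum_j\int\chi_j^2f_j'^2\,ds=-\sum_j\int\big(\chi_j^2f_jf_j''+2\chi_j\chi_j'f_jf_j'\big)\,ds.
\]
By \eqref{L2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{length}
0\le E(t)\le C\big(\alpha(t)\mu(t)+\mu(t)^2\big)\qquad(t\in G_3).
\end{equation}

Fix $T\in G_3\cap[1,\frac32]$ and let $F(t)=\int_t^T\alpha^2$. Since $E(T)\ge0$, Lemma~\ref{energy} gives $F\le4E+C\e^2$. The set $S$ of times in $G_3\cap[-\frac32,-1]$ with $\mu(t)\le3\e$ has measure at least $\frac12-\frac19-\delta\ge\frac14$. By \eqref{length},
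\[
F\le C_1(\e\alpha+\e^2)\quad\text{on }S.
\]
Suppose that $F(-1)>2C_1\e^2$. Since $F$ is nonincreasing, we then have $F\le2C_1\e\alpha$ on $S$. Hence $(1/F)'=\alpha^2/F^2\ge(2C_1\e)^{-2}$ a.e.\ on $S$, and integration gives $F(-1)\le16C_1^2\e^2$. In either case $F(-1)\le C\e^2$, which is the curvature estimate.

We can now choose $t_1\in G_3\cap[-1,-\frac12]$ with $\alpha(t_1)+\mu(t_1)\le C\e$, so that $E(t_1)\le C\e^2$ by \eqref{length}. For $|t|\le\frac12$, Lemma~\ref{energy} gives $E(T)-C\e^2\le E(t)\le E(t_1)+C\e^2$.
\end{proof}

\section{Blow-up analysis and improvement of the space-time $L^2$-distance}
We keep the setting of Sec.\,\ref{apriori} and assume in addition that $\|u\|=o(\e)$. Let $I=(-\frac12,\frac12)$, $G=G_2\cap I$ and $Z=I\setminus G$. By Proposition~\ref{curv}, $|Z|\le C\e^2/\delta$. Together with \eqref{delta}, this gives
\begin{equation}\label{bad}
|Z|=o(1),\qquad\delta^2|Z|=o(\e^2).
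\end{equation}
For $t\in G$ let $a(t)$ and $f_j(\cdot,t)$ be given by Proposition~\ref{slice} with $r=2$. For $0\le s\le1$ define
\[
v_j(s,t)=\begin{cases}\e^{-1}f_j(s,t),&t\in G,\\0,&t\in Z.\end{cases}
\]
These functions are measurable, because on $G$ the graphs are bounded in $H^2$ and so depend continuously, in $C^1$, on the measure $\|V_t\|$. By \eqref{L2} and Proposition~\ref{curv},
\begin{equation}\label{H2bound}
\|v_j\|_{L^2(I;H^2(0,1))}\le C.
\end{equation}
Pass to a subsequence such that $v_j\to w_j$ weakly in this space. The conditions \eqref{bc} define a closed linear subspace, so for a.e.\ $t$,
\begin{equation}\label{wbc}
\textstyle\sum_jw_j(0,t)=0,\qquad\partial_sw_1(0,t)=\dots=\partial_sw_N(0,t).
\end{equation}

\begin{prop}\label{strong}
Each $w_j$ solves $\partial_tw_j=\partial_s^2w_j$ in $(0,1)\times I$, and $v_j\to w_j$ strongly in $L^2(I;C^0([0,1]))$.
\end{prop}
\begin{proof}
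Fix $j$ and $\eta\in C_c^\infty(0,1)$. In this proof constants may depend on $\eta$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,1)$. Let $\psi(x)=(x\cdot n_j)\eta(x\cdot e_j)$ near the $j$-th ray and $\psi=0$ near the others. Put $y(t)=\e^{-1}\|V_t\|(\psi)$. For $t\in G$,
\[
y(t)=\int_0^1v_j\,\eta(s+a\cdot e_j)\sqrt{1+f_j'^2}\,ds=\langle v_j,\eta\rangle+o(1)\|v_j(\cdot,t)\|_{L^2}.
\]
For $t\in Z$ we have $|y(t)|\le C\delta/\e$. By \eqref{bad} and \eqref{H2bound},
\begin{equation}\label{y}
y-\langle v_j,\eta\rangle\to0\quad\text{in }L^2(I).
\end{equation}

Both functions $\Phi_2^2\pm\psi$ are nonnegative near $J_N$, so both can be used in (A4). By Lemma~\ref{energy} and Proposition~\ref{curv}, for $t_1<t_2$ in $I$,
\[
\Big|\,\|V_t\|(\psi)\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\cB_t(\psi)\,dt\Big|
\le\int_{t_1}^{t_2}\cB_t(\Phi_2^2)\,dt-E_2\Big|_{t_1}^{t_2}\le C\e^2.
\]
We claim that $\cB_t(\psi)=\e\langle\partial_s^2v_j,\eta\rangle$ up to an error which is $o(\e)$ in $L^1(I)$. We have $\nabla\psi=\eta n_j+(x\cdot n_j)\eta'e_j$ and $|x\cdot n_j|\le\delta$. By Proposition~\ref{curv},
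\[
\iint_{\spt\psi}\big(|h|^2+|h||u|+|u|+\delta|h|\big)\,d\|V_t\|dt=o(\e).
\]
So only the term $\int\eta\,h\cdot n_j\,d\|V_t\|$ remains. Its $L^1$ norm over $Z$ is at most $C|Z|^{1/2}\e=o(\e)$. For $t\in G$ it equals
\[
\int_0^1\frac{\eta(s+a\cdot e_j)f_j''}{(1+f_j'^2)^{3/2}}\,ds=\e\langle\partial_s^2v_j,\eta\rangle+o(\e)\|\partial_s^2v_j(\cdot,t)\|_{L^2}.
\]
This proves the claim. Consequently, uniformly in $t\in I$,
\[
y(t)-y(0)=\int_0^t\langle\partial_s^2v_j,\eta\rangle\,dt'+o(1).
\]

By weak convergence and \eqref{H2bound}, the right side converges pointwise and boundedly to $\int_0^t\langle\partial_s^2w_j,\eta\rangle\,dt'$. By \eqref{y}, $y$ converges weakly to $\langle w_j,\eta\rangle$, so the constants $y(0)$ converge as well. It follows that
\begin{equation}\label{moments}
\langle v_j,\eta\rangle\to\langle w_j,\eta\rangle\ \text{ strongly in }L^2(I),\qquad
\frac d{dt}\langle w_j,\eta\rangle=\langle\partial_s^2w_j,\eta\rangle.
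\end{equation}
The second statement is the heat equation.

Finally, for each $\kappa>0$ there are finitely many $\eta_i\in C_c^\infty(0,1)$ such that
\[
\|g\|_{C^0([0,1])}\le\kappa\|g\|_{H^2}+\sum_i|\langle g,\eta_i\rangle|\qquad(g\in H^2(0,1)).
\]
Indeed, otherwise there would be a sequence bounded in $H^2$, with $C^0$ norm 1, which tends weakly to zero. This contradicts the compactness of $H^2\subset C^0$. Apply the inequality to $g=(v_j-w_j)(\cdot,t)$, use \eqref{H2bound} and \eqref{moments}, and let $\kappa\to0$.
\end{proof}

\begin{lemma}\label{taylor}
There are $b\in W_N$ and $\beta\in\R$, with $|b|+|\beta|\le C$, such that for every $j$,
\[
|w_j(s,t)-b\cdot n_j-\beta s|\le C(s^2+|t|)\qquad(0\le s\le\tfrac12,\ |t|\le\tfrac14).
\]
\end{lemma}
\begin{proof}
Extend $\sum_kw_k$ oddly in $s$, and extend each difference $w_j-w_k$ evenly. By \eqref{wbc}, the extensions belong to $L^2(I;H^2(-1,1))$. Since $\partial_tw_j=\partial_s^2w_j\in L^2$, their time derivatives are in $L^2$, and they solve the heat equation in $(-1,1)\times I$. Each $w_j$ is a linear combination of these functions. By \eqref{H2bound} and interior estimates, $w_j$ is smooth on $[0,\frac12]\times[-\frac14,\frac14]$, with derivatives of order at most two bounded by $C$. By \eqref{wbc} we can choose $b\in W_N$ and $\beta$ with $b\cdot n_j=w_j(0,0)$ and $\beta=\partial_sw_j(0,0)$ for all $j$. Now use Taylor's theorem.
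\end{proof}

\begin{prop}\label{decay}
There are $\theta\in(0,\frac1{12})$ and $K\ge1$ with the following property. Let a flow be $\e$-close to a model $Y$ at $(t_0,r)$, where $0<\e\le1/K$, and suppose that the rescaled forcing term satisfies $\|u\|\le\e/K$. Then there is a model $Y'$ of the same type, with $d_r(Y,Y')\le K\e$, such that the flow is $\theta^\zeta\e$-close to $Y'$ at $(t_0,\theta r)$.

If $Y$ is a line, the center of $Y'$ can be placed on any given line through the center of $Y$ which makes an angle of at least $\pi/4$ with $Y$.
\end{prop}
\begin{proof}
We may assume that $(Y,t_0,r)=(J_N,0,1)$. The number $\theta$ is fixed below. If no $K$ works for it, counterexamples with $K=m$ give a sequence of the kind studied in this section. With $b$ and $\beta$ from Lemma~\ref{taylor}, let
\[
Y'=\e b+{\bf R}_{\arctan(\e\beta)}J_N.
\]
If $N=2$, move the center along $Y'$ to the given line. In either case $d_1(J_N,Y')\le C\e$, so the disc of radius $4\theta$ about the new center lies in $B_{5\theta}$.

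Let $t\in G$, and let $x\in\gamma_j\cap B_{5\theta}$ have parameter $s$. Then $s\le6\theta$. The point $\e b+s(e_j+\e\beta n_j)$ lies on $Y'$, and $x$ differs from it by
\[
\big((a-\e b)\cdot e_j\big)e_j+\big(f_j(s,t)-\e b\cdot n_j-\e\beta s\big)n_j.
\]
Apply \eqref{vertex} to $a-\e b$, recalling that $a\cdot n_k=f_k(0,t)$. We obtain
\[
\dist(x,Y')\le3\e\max_k\sup_{0\le s\le6\theta}|v_k(s,t)-b\cdot n_k-\beta s|.
\]
For $t\in Z$ we have instead $\dist(\cdot,Y')\le C\delta$ on $\spt\|V_t\|\cap B_{5\theta}$. By (A2), Proposition~\ref{strong}, Lemma~\ref{taylor} and \eqref{bad},
\[
\limsup_{m\to\infty}\frac1{\e^2\theta^5}\int_{-2\theta^2}^{2\theta^2}\int_{B_{5\theta}}\dist(x,Y')^2\,d\|V_t\|dt\le C_2\theta^2.
\]
The constant $C_2$ depends neither on $\theta$ nor on the sequence. Since $\zeta<1$, we can fix $\theta$ in advance so that $C_2\theta^2<\theta^{2\zeta}$. At scale $\theta$ the forcing term has norm at most $\theta^\zeta\e$, and \eqref{H3} holds by Proposition~\ref{weak}(b). So $Y'$ has the required properties for large $m$, a contradiction.
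\end{proof}

\section{Pointwise estimates: Proof of Theorem~\ref{main}}
\begin{prop}\label{iterate}
There is $\e_1>0$ with the following property. Let a flow be $\e$-close to a model $Y$ at $(t_0,r)$, where $0<\e\le\e_1$. Then there is a model $Y^*$ of the same type, with $d_r(Y,Y^*)\le C\e$, such that the flow is $C\e(\rho/r)^\zeta$-close to $Y^*$ at $(t_0,\rho)$ for all $0<\rho\le\frac34r$.

If $Y$ is a line, the center of $Y^*$ can be placed on any given line through the center of $Y$ which makes an angle of at least $\pi/3$ with $Y$.
\end{prop}
\begin{proof}
Let $r=1$ and $Y_0=Y$. At scale $\theta^k$ the forcing term has norm at most $\e\theta^{k\zeta}$. Proposition~\ref{decay} therefore gives, by induction, models $Y_k$ such that the flow is $K\e\theta^{k\zeta}$-close to $Y_k$ at $(t_0,\theta^k)$, and
\[
d_{\theta^k}(Y_k,Y_{k+1})\le K^2\e\theta^{k\zeta}.
\]
The angles change by at most $C\e$ in total, so for type 2 all centers can be kept on the given line. The models converge to some $Y^*$ with $d_{\theta^k}(Y_k,Y^*)\le C\e\theta^{k\zeta}$. For $\frac34\theta^{k+1}<\rho\le\frac34\theta^k$, apply Corollary~\ref{transfer}(ii) at scale $\theta^k$, with $\kappa=\theta/2$.
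\end{proof}

We say that a flow is \emph{asymptotic to $Y$ at time $t$} if it is $o(1)$-close to $Y$ at $(t,\rho)$ as $\rho\to0$. By Proposition~\ref{weak}(b), the blow-ups of $\|V_t\|$ at the center $a$ then converge near the origin to the length measure of $Y-a$. Hence $a\in\spt\|V_t\|$, the density at $a$ is $N/2$, and the set $Y$ is determined by $a$ and $t$.

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling we may take $R=1$. Fix $\e$ with $\max\{\mu,\|u\|\}<\e<\e_0$, where $\e_0$ is small. We prove the theorem with $C\e$ on the right of \eqref{C3}. This suffices, because $\hat a$ and $f_j$ will be determined by the flow, so that we can let $\e$ decrease to $\max\{\mu,\|u\|\}$. Corollary~\ref{transfer} is always used with $\kappa=10^{-3}$.

\noindent
{\bf Step 1: the junction.} Let $|t|\le1$. By Corollary~\ref{transfer}(ii), the flow is $C\e$-close to $J$ at $(t,\frac23)$. Proposition~\ref{iterate} gives $Y_t=\hat a(t)+{\bf R}_{\omega(t)}J$, with $|\hat a(t)|+|\omega(t)|\le C\e$, such that
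\begin{equation}\label{junction}
\text{the flow is $C\e\rho^\zeta$-close to $Y_t$ at $(t,\rho)$ for }0<\rho\le\tfrac12.
\end{equation}

\noindent
{\bf Step 2: the arcs.} Fix $j$ and use the coordinates $(x\cdot e_j,x\cdot n_j)$. For $z=(s,t)\in D_j$ put $z_0=(l_j(t),t)$ and $\sigma=s-l_j(t)$. Let $L_{z_0}$ be the affine function whose graph contains the $j$-th ray of $Y_t$. Its slope is $\tan\omega(t)$.

Suppose that $\sigma>0$, and center the graph of $L_{z_0}$ at its point over $s$. In the disc of radius $\sigma/5$ about this point, the distance to this line equals the distance to $Y_t$. Use \eqref{junction} at scale $2\sigma/5$ and Corollary~\ref{transfer}(ii). They show that the flow is $C\e\sigma^\zeta$-close to the line at $(t,\sigma/20)$. Apply Proposition~\ref{iterate}, keeping the center over $s$. We obtain an affine function $L_z$ whose graph, centered at $(s,L_z(s))$, has the property that
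\begin{equation}\label{arc}
\text{the flow is $C\e\rho^\zeta$-close to this graph at $(t,\rho)$ for }0<\rho\le\sigma/30.
\end{equation}
Moreover,
\begin{equation}\label{link}
|L_z(\xi)-L_{z_0}(\xi)|\le C\e\sigma^\zeta(\sigma+|\xi-s|)\qquad(\xi\in\R).
\end{equation}
Define $f_j(z)=L_z(s)$ for all $z\in D_j$. This graph starts at $\hat a(t)$. Both $|f_j(z)|$ and the slope $|L_z'|$ are at most $C\e$.

\noindent
{\bf Step 3: the support.} By \eqref{junction} and \eqref{arc}, every point $(s,f_j(s,t))$ lies in $\spt\|V_t\|$. Conversely, let $x=(s,y)\ne\hat a(t)$ belong to the left side of \eqref{C1}, and put $\lambda=|x-\hat a(t)|<\frac32$. By \eqref{junction} at scale $\lambda/3$ and Corollary~\ref{transfer}(i), $x$ is within $\kappa\lambda/3$ of $Y_t$. Since $s\ge l_j(t)$, its distance to the other two rays is at least $\lambda/3$, so it is this close to the $j$-th ray. Hence $\sigma\ge\lambda/2$, and by \eqref{link},
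\[
\rho:=|y-f_j(s,t)|\le2\kappa\sigma+C\e\sigma\le\sigma/30.
\]
If $\rho>0$, then \eqref{arc} and Corollary~\ref{transfer}(i) place $x$ within $\kappa\rho$ of the graph of $L_z$. But its distance to that graph is at least $\rho/2$. Thus $\rho=0$, and \eqref{C1} holds.

The three rectangles in \eqref{C1} cover $B_{1/2}$. So $\hat a(t)$ is the only point of density $\frac32$ in $B_{1/2}$, all other points of the support there having density 1.

\noindent
{\bf Step 4: the motion of the junction.} Let $t,t'\in[-1,1]$ and $\rho=|t-t'|^{1/2}>0$. We claim that
\begin{equation}\label{motion}
|\hat a(t)-\hat a(t')|\le C\e\rho^{1+\zeta},\qquad|\omega(t)-\omega(t')|\le C\e\rho^\zeta.
\end{equation}
For $\rho>\frac14$ this follows from Step 1. Otherwise, \eqref{junction} at scale $2\rho$ and Corollary~\ref{transfer}(ii) show that the flow is $C\e\rho^\zeta$-close to $Y_t$ at $(t',\rho)$. By Proposition~\ref{iterate}, at time $t'$ it is asymptotic to a triple junction $Y^*$ with $d_\rho(Y_t,Y^*)\le C\e\rho^\zeta$. By Step 3, the center of $Y^*$ is $\hat a(t')$. Hence $Y^*=Y_{t'}$, which proves \eqref{motion}.

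\noindent
{\bf Step 5: the H\"older estimates.} Let $z=(s,t)$ and $z'=(s',t')$ be points of $D_j$ with $\rho=\varrho(z,z')>0$. We claim that
\begin{equation}\label{jets}
|L_z(\xi)-L_{z'}(\xi)|\le C\e\rho^\zeta(\rho+|\xi-s|)\qquad(\xi\in\R).
\end{equation}

Suppose first that $\rho\le\sigma/60$. By \eqref{arc} at scale $2\rho$ and Corollary~\ref{transfer}(ii), the flow is $C\e\rho^\zeta$-close at $(t',\rho)$ to the graph of $L_z$, now centered over $s'$. Proposition~\ref{iterate} gives a line centered over $s'$, within $C\e\rho^\zeta$ of this graph in the distance $d_\rho$, to which the flow is asymptotic at time $t'$. By \eqref{C1}, its center is $(s',f_j(z'))$. The line is therefore the graph of $L_{z'}$, and \eqref{jets} follows.

Suppose next that $\rho>\sigma/60$. By \eqref{motion}, we also have $s'-l_j(t')\le C\rho$. Compare $L_z$ with $L_{z_0}$, and $L_{z'}$ with $L_{z_0'}$, by \eqref{link}. Compare $L_{z_0}$ with $L_{z_0'}$ by \eqref{motion}. Adding the three estimates gives \eqref{jets}.

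Taking $\xi=s'$ and letting $\xi\to\infty$ in \eqref{jets}, we find
\[
|f_j(z')-L_z(s')|\le C\e\rho^{1+\zeta},\qquad|L_z'-L_{z'}'|\le C\e\rho^\zeta.
\]
With $t=t'$, the first inequality shows that $\partial_sf_j(z)=L_z'$, including at $s=l_j(t)$. With $s=s'$, it gives the H\"older estimate for $f_j$ in time. The second inequality is then the H\"older estimate for $\partial_sf_j$. Together with \eqref{motion} and the bounds in Steps 1 and 2, this proves \eqref{C3}. Finally, $\partial_sf_j(l_j(t),t)=\tan\omega(t)$ for each $j$, which is \eqref{C2}.
\end{proof}

\end{document}
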